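# Calculable Holographic Vacuum Misalignment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct bottom-up holographic composite Higgs models, based on the $SO(5)/SO(4)$ coset, in which the geometry is smooth and the vacuum misalignment angle is calculable. The backgrounds are exact solutions of six-dimensional gravity, in which a circle shrinks and an operator of dimension $\Delta$ condenses without a source. They exist for every $\Delta>5/2$, which removes the bound $\Delta\le 7/2$ of the earlier smooth construction. For small backreaction, we prove that the circle-reduced theory is linearly stable.

We gauge $SU(2)_L\times U(1)_Y$, add a partially composite top quark, and bound the vector resonance masses and the $S$ parameter. The one-loop potential converges for $\Delta>3$, whereas it diverges in the earlier construction. At weak gauge coupling it is strictly convex in the cosine of the misalignment angle. The angle is then unique, and it takes every value as the top mixings are varied. The observed ratios of top, $W$ and $Z$ masses are compatible with such a misaligned vacuum.

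## I. Introduction

In composite Higgs models the Higgs doublet consists of pseudo-Nambu-Goldstone bosons of a strongly coupled sector [1]. The electroweak scale is $f\sin\theta$, where $f$ is their decay constant and $\theta$ measures the orientation of the vacuum relative to the gauged subgroup. The potential that selects $\theta$ depends on correlation functions of the strong sector, which holography makes accessible.

This potential is finite in five-dimensional models that end on an infra-red brane [2–4]. Falkowski and Pérez-Victoria replaced the brane with a soft wall and a bulk scalar, and observed that the gauge contribution is insensitive to short distances if the scalar decays fast enough [5]. They took the geometry as given, and did not include fermions. The models of Ref. [6] have backreaction and fermions, but end at a singularity.

The mass gap can instead come from a smoothly shrinking circle [7]. Backgrounds of this type with the $SO(5)/SO(4)$ coset appear in Refs. [8, 9]. Our starting point is the work of Elander, Fatemiabhari and Piai [10], who gauged an $SO(4)$ subgroup on such a background and computed the spectrum numerically in misaligned vacua. There, $\theta$ and the Higgs mass are free parameters of a boundary potential. The symmetry-breaking operator has a source, which must be promoted to a dynamical field, and this confines its dimension to $3/2\le\Delta\le 7/2$. Electroweak gauging and bulk fermions were left open.

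In this paper we remove the source, and with it the upper bound on $\Delta$. The obstacle is stability. A sourceless condensate on a shrinking circle is the double analytic continuation of a black brane with spontaneous scalar hair, and in conformal examples such branes are unstable [11]. Higher-derivative couplings have been used to favour the ordered phase [12]. We keep two-derivative gravity, and let a singlet scalar drive the condensation, as in Ref. [13].

### A. Steps towards a calculable model

We establish the following results.

1. For every $\Delta>5/2$ there is a family of regular, fully backreacted backgrounds that break $SO(5)$ to $SO(4)$ spontaneously. A parameter $\epsilon$ controls the backreaction.
2. For small $\epsilon>0$, the bosonic spectrum of the circle-reduced theory has no tachyons.
3. Gauging $SU(2)_L\times U(1)_Y$ produces no ghosts or tachyons, for any $\theta$, apart from the Landau poles already present in Ref. [10]. The heavy vectors and the $\hat S$ parameter obey the bounds (29) and (30).
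4. The gauge part of the one-loop potential converges if and only if the bulk scalar decays faster than $z^{5/2}$ at the boundary, $z=0$. This fails in Ref. [10]. The top part converges for $\Delta>3$.
5. For $\Delta>3$ and weak gauging, the potential has a unique minimum in $\theta\in[0,\pi]$, and every angle occurs. The required bound on the gauge couplings is uniform as $\theta\to0$.

To our knowledge, misalignment has not previously been derived on a regular solution of the Einstein equations.

Section II presents the backgrounds, and Sect. III couples them to the elementary fields. We study the spectrum in Sect. IV and the vacuum in Sect. V. Section VI lists the limitations of the construction. Two appendices contain technical estimates.

## II. The gravity model

### A. Six-dimensional action

The model of Ref. [10] contains gravity, $SO(5)$ gauge fields with coupling $g$, and a scalar $\mathcal X$ in the $5$, with $\phi^2=\mathcal X^T\mathcal X$. The generators obey ${\rm Tr}\,t^At^B=\frac12\delta^{AB}$. We add a singlet scalar $\sigma$, a $U(1)$ field $\mathcal C$ coupled to $(B-L)/2$ with strength $g_{\mathcal C}$, and three colours of a Dirac fermion $\Psi$ in the $4_{1/6}$:

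$$
\begin{aligned}
\mathcal S_6={}&\frac{N}{2\pi}\int d^6x\sqrt{-\hat g}\left\{\frac{\mathcal R_6}{4}-\frac12|D\mathcal X|^2-\frac12(\partial\sigma)^2-\mathcal V_6-\frac12{\rm Tr}\,\mathcal F^2-\frac14\mathcal F_{\mathcal C}^2\right\}\\
&-\frac1{2\pi}\int d^6x\sqrt{-\hat g}\;\bar\Psi\left(\Gamma^{\hat M}D_{\hat M}+y\,\mathcal X_\alpha\hat\gamma^\alpha\right)\Psi .
\end{aligned}\tag{1}
$$

Here $N,y>0$. The $\hat\gamma^\alpha$ are $SO(5)$ gamma matrices, so that $\mathcal X_\alpha\hat\gamma^\alpha$ has eigenvalues $\pm\phi$. Gluons and light fermions are spectators, and we omit them.

### B. Background solutions

We set the gauge fields and fermions to zero, and take $\mathcal X=\phi(z)\Sigma$, with $\Sigma=(0,0,0,\sin\theta,\cos\theta)^T$. The metric is

$$
ds_6^2=\frac{1}{\zeta(z)^2}\left(dx_{1,3}^2+\frac{dz^2}{h(z)}+R^2h(z)\,d\eta^2\right),\qquad 0<z\le1,\quad \eta\sim\eta+2\pi .\tag{2}
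$$

In the notation of Ref. [10], the warp factors are $a\equiv e^{A-\chi}=1/\zeta$ and $b\equiv e^{3\chi}=R\sqrt h/\zeta$. With primes denoting $\partial_z$, the background equations become

$$
2\zeta''=(\sigma'^2+\phi'^2)\zeta,\qquad (h'/\zeta^4)'=0,\qquad \mathcal V_6=\mathcal V_0(z)\equiv h\zeta\zeta''+h'\zeta\zeta'-5h\zeta'^2,\tag{3}
$$

$$
\nabla^2\sigma=\partial_\sigma\mathcal V_6,\qquad \nabla^2\phi=\partial_\phi\mathcal V_6,\qquad \nabla^2\equiv\zeta^6\,\partial_z\,h\zeta^{-4}\partial_z .\tag{4}
$$

The first two of Eqs. (3) imply $\mathcal V_0'=\sigma'\nabla^2\sigma+\phi'\nabla^2\phi$, since both sides equal $h\zeta\zeta'''-9h\zeta'\zeta''+2h'\zeta\zeta''$. The equation for $\sigma$ therefore follows from the others wherever $\sigma'\neq0$.

We use the method of potential reconstruction [14]. Fix $\Delta>5/2$ and $\epsilon>0$, and choose

$$
\sigma=\epsilon z^{1/2},\qquad \phi=\epsilon^2z^\Delta .\tag{5}
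$$

The metric is then determined by

$$
\zeta(z)=z+\int_0^z d\tilde z\,(z-\tilde z)\left(\frac{\epsilon^2}{8\tilde z}+\frac{\epsilon^4\Delta^2}{2}\tilde z^{2\Delta-2}\right)\zeta(\tilde z),\qquad h=1-\frac{\int_0^z\zeta^4}{\int_0^1\zeta^4}.\tag{6}
$$

The first relation is a linear Volterra equation for $\zeta/z$ with bounded, positive kernel. Its iteration converges, and gives $\zeta\ge z$ and $\zeta'\ge1$. The function $h$ has a simple zero at $z=1$, where the circle closes smoothly if we set $R=2/|h'(1)|$.

Define

$$
\mu_p(z)\equiv z^{-p}\nabla^2z^p=p\left[(p-1)\frac{h\zeta^2}{z^2}+\frac{h'\zeta^2-4h\zeta\zeta'}{z}\right],\tag{7}
$$

and adopt the $SO(5)$-invariant potential

$$
\mathcal V_6=\mathcal V_0(z)+\frac12\mu_\Delta(z)\,Y+\frac{\lambda}{4\epsilon^4}Y^2,\qquad Y\equiv\mathcal X^T\mathcal X-\epsilon^4z^{2\Delta},\qquad \lambda\ge4\Delta^2,\tag{8}
$$

in which $z$ stands for $\sigma^2/\epsilon^2$. It is even in $\sigma$, and analytic if $2\Delta$ is an integer. On the profiles (5) we have $Y=0$, so that $\mathcal V_6=\mathcal V_0$ and $\partial_\phi\mathcal V_6=\mu_\Delta\phi$. All of Eqs. (3) and (4) hold exactly.

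Near the origin, $\mathcal V_6=-5-\frac98\sigma^2+\frac12\Delta(\Delta-5)\phi^2+\cdots$. The field $\sigma$ thus describes an $SO(5)$-symmetric deformation by an operator of dimension $9/2$. The field $\mathcal X$ is dual to an operator of dimension $\Delta$, and has no source term $z^{5-\Delta}$. The breaking is spontaneous, and any subgroup of $SO(5)$ can be gauged. The obstruction found in Ref. [10] does not arise.

As $\epsilon\to0$, Eq. (6) gives $\zeta/z\to1$ and $\zeta'\to1$ in $C^1[0,1]$. Hence $h/(1-z^5)\to1$ uniformly, $R\to2/5$, and

$$
\mu_p\to p(p-5)-p^2z^5\quad\text{in }C^1[0,1].\tag{9}
$$

We also use the conformal distance from the tip, $x=\int_z^1dz/\sqrt h\in[0,\ell]$, and from the boundary, $t=\ell-x$. The weight $w\equiv ab$ increases with $x$, and near the boundary

$$
w\simeq R/t^2,\qquad \partial_x\log w\simeq 2/t,\qquad a\phi\simeq\epsilon^2t^{\Delta-1}.\tag{10}
$$

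## III. Boundary terms and action to quadratic order

From now on $Q$ is the Euclidean four-momentum, $c\equiv\cos\theta$, and $s\equiv\sin^2\theta$. The letter $C$ denotes positive constants independent of $Q$ and $\theta$. As in Ref. [10], the elementary fields are four-dimensional, and each couples to a single Fourier mode on the circle. We include no boundary potential for $\Sigma$, so $\theta$ is classically undetermined.

### A. Electroweak gauging

We restrict the boundary values of the gauge fields to

$$
g\mathcal A^A_\mu t^A=W^i_\mu T_L^i+B_\mu T_R^3,\qquad g_{\mathcal C}\,\mathcal C_\mu=B_\mu ,\tag{11}
$$

where $T_{L,R}=\sqrt2\,t_{L,R}$ generate $SU(2)_{L,R}$. In the formalism of Ref. [10], this results from freezing two boundary spurions: the vector $P_5$, and a $4_{1/2}$ that breaks $SU(2)_R\times U(1)_{B-L}$ to $U(1)_Y$.

The transverse fields along the generators that preserve ($V$) or rotate ($A$) the vector $\Sigma$ obey

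$$
(L_{V,A}+Q^2)\,v_{V,A}=0,\qquad L_V=-\frac1w\partial_x w\,\partial_x,\qquad L_A=L_V+U,\qquad U=\frac{g^2a^2\phi^2}{4}.\tag{12}
$$

We take $v_{V,A}$ to be regular at the tip and equal to one at the boundary. For $Q^2\ge0$, the maximum principle shows that they lie in $(0,1]$ and decrease with $Q$.

The on-shell action is governed by the boundary value of $\Pi=w\,\partial_xv$. Green's identity gives $\Pi(Q)=\Pi(0)+Q^2\int w\,v(Q)v(0)$, while $v(Q)=v(0)-Q^2(L+Q^2)^{-1}v(0)$. Expanding in the normalised Dirichlet eigenfunctions $\varphi_j$ of $L$, with eigenvalues $M_j^2$, we find in each channel

$$
\frac{\Pi(Q)}{Q^2}=\frac{\Pi(0)}{Q^2}+\int w\,v(0)^2-\sum_j\frac{d_j^2\,Q^2}{Q^2+M_j^2},\qquad d_j=\int w\,v(0)\varphi_j .\tag{13}
$$

Here $\Pi_V(0)=0$ and $\Pi_A(0)=\int wUv_A(0)>0$. The only divergence is $\int w$. It is common to both channels, and is absorbed in boundary kinetic terms. We define

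$$
I(Q)=\int_0^\ell dx\,w\,(1-v_V),\qquad F(Q)=\frac{4N}{g^2}(\Pi_A-\Pi_V)=N\int_0^\ell dx\,w\,a^2\phi^2\,v_Vv_A .\tag{14}
$$

The last equality follows by integrating the derivative of the Wronskian. The decay constant is $f^2=F(0)$.

The broken component of the boundary field (11) is $\sin\theta\,(W^i-\delta^{i3}B)/g$. The transverse Euclidean Lagrangian is therefore

$$
\mathcal L=\frac12K_LW^iW^i+\frac12K_YB^2+\frac{sF}{8}\sum_i\left(W^i-\delta^{i3}B\right)^2,\tag{15}
$$

$$
K_{L,Y}=Q^2\left(\frac1{g_{L,Y}^2}-\kappa_{L,Y}I(Q)\right),\qquad \kappa_L=\frac{2N}{g^2},\qquad \kappa_Y=\kappa_L+\frac{N}{g_{\mathcal C}^2},\tag{16}
$$

where $g_{L,Y}$ are the couplings at zero momentum.

The function $I$ grows from zero to infinity, so each $K$ vanishes at one positive value of $Q$. This Landau pole is the artefact discussed in Appendix C of Ref. [10]. We use the gauged theory below any cutoff $\Lambda$ such that

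$$
g_{L,Y}^2\,\kappa_{L,Y}\,I(\Lambda)\le\tfrac12 .\tag{17}
$$

This allows $\Lambda\to\infty$ as the couplings vanish.

### B. The top quark

Fermions are antiperiodic on a contractible circle, so their momentum $n$ along it is a half-integer. We couple the elementary quarks linearly [15] to one mode, with $n>0$, and write $\Psi=a^{-2}b^{-1/2}e^{in\eta}(\psi_+,i\psi_-)^T$. The prefactor removes the spin connection. We take $\Gamma^x={\rm diag}(1,-1)$, and $\Gamma^\mu,\Gamma^\eta$ off-diagonal with blocks $\gamma^\mu,\gamma^5$.

Including the usual surface term, which makes $\psi_+$ the source [16], the Euclidean action on the subspace $\Sigma\cdot\hat\gamma=+1$ is

$$
i\int dx\left[\bar\psi_+\mathcal P\psi_+-\bar\psi_-\mathcal P\psi_-+\bar\psi_-(\partial_x+m)\psi_++\big((\partial_x+m)\bar\psi_+\big)\psi_-\right],\tag{18}
$$

with $\mathcal P=\gamma\cdot Q+k\gamma^5$, $k=n/(R\sqrt h)$ and $m=ya\phi$. On the other subspace, $m\to-m$.

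Near the tip $k\simeq n/x$, and the regular solutions obey $\psi_-\simeq\gamma^5\psi_+\propto x^n$. Write them as $\psi_-=\mathcal G\psi_+$. The on-shell action is $i\bar\psi_+\mathcal G\psi_+$ at $x=\ell$, and the Dirac equation gives $\partial_x\mathcal G=2m\mathcal G+\mathcal P-\mathcal G\mathcal P\mathcal G$. This is solved by $\mathcal G=e^u(\sin\omega\;\gamma\cdot Q/Q+\cos\omega\,\gamma^5)$, provided that

$$
\partial_xu=2m-2(k\cos\omega+Q\sin\omega)\sinh u,\qquad \partial_x\omega=2(Q\cos\omega-k\sin\omega)\cosh u .\tag{19}
$$

At the tip, $(u,\omega)\simeq 2x\,(m,Q)/(1+2n)$. Reversing the sign of $m$ reverses $u$ and leaves $\omega$ unchanged.

For $Q>0$, the flow (19) points inwards at $\omega=0$, at $\omega=\pi/2$, and at $u=0$. Dropping its negative terms, we then obtain

$$
0<u\le2\int_0^\ell m\,dx,\qquad 0<\omega<\frac\pi2,\qquad \omega\le CQ .\tag{20}
$$

The bound on $u$ also holds at $Q=0$. In the main text, $u$ and $\omega$ henceforth denote boundary values, and $u_0>0$ is the value of $u$ at $Q=0$.

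We identify $q_L$ with the left-handed $(2,1)$ part of $\psi_+(\ell)$, and $t_R$ with the upper right-handed $(1,2)$ part. The other sources vanish. We give $q_L$ and $t_R$ boundary kinetic terms with coefficients $Z_L,Z_R>0$.

On the full multiplet, $e^u$ is replaced by $\cosh u+\Sigma\cdot\hat\gamma\,\sinh u$. The matrix $\Sigma\cdot\hat\gamma$ has diagonal blocks $\pm c$ and off-diagonal blocks $\sin\theta$. The determinants for $b_L$ and for the top quark are thus $D_L^2$ and $P^2$, where

$$
\begin{aligned}
D_{L,R}&=Z_{L,R}\,Q+\sin\omega\,(\cosh u\pm c\sinh u),\\
P&=D_LD_R+s\cos^2\omega\,\sinh^2u\\
&=Z_LZ_RQ^2+Q\sin\omega\left[(Z_L+Z_R)\cosh u+(Z_R-Z_L)\,c\sinh u\right]+\sin^2\omega+s\sinh^2u .
\end{aligned}\tag{21}
$$

Note that $D_{L,R}\ge Z_{L,R}Q$, that $P\ge Z_LZ_RQ^2$, and that $P$ is concave in $c$.

## IV. Fluctuation equations and spectrum

As in Ref. [10], we consider bosonic fluctuations that are independent of $\eta$. They have mass squared $M^2=-Q^2$.

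### A. Singlet scalars

The circle reduction gives a sigma model for $\Phi^a=(\chi,\sigma,\phi)$, with metric $G={\rm diag}(6,1,1)$ and potential $\mathcal V=e^{-2\chi}\mathcal V_6$. Its gauge-invariant scalar fluctuations, which include the mixing with the metric, obey [10, 17]

$$
e^{-2\chi}\left(\nabla^2-\frac{Q^2}{a^2}\right)\mathfrak a_a=\left[\mathcal V_{ab}+\frac{4(\Phi_a'\mathcal V_b+\mathcal V_a\Phi_b')}{3A'}+\frac{16\,\mathcal V\,\Phi_a'\Phi_b'}{9A'^2}\right]\mathfrak a^b .\tag{22}
$$

We require regularity at the tip, and finiteness of

$$
\|\mathfrak a\|^2=\int_0^1 dz\,z^{-6}\left[z^2(1-z^5)|\mathfrak a'|^2+|\mathfrak a|^2\right].
$$

This selects the faster fall-off of each field. The problem is symmetric, and integrating by parts gives

$$
M^2\int \frac{dz}{\zeta^4}\,G_{ab}\mathfrak a^a\mathfrak a^b=\int\frac{dz}{\zeta^6}\left(h\zeta^2G_{ab}\mathfrak a'^a\mathfrak a'^b+\mathcal U_{ab}\mathfrak a^a\mathfrak a^b\right)\equiv\mathcal E_\epsilon[\mathfrak a].\tag{23}
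$$

With $i,j$ running over $\sigma$ and $\phi$, the potential terms combine into

$$
\mathcal U_{ab}\mathfrak a^a\mathfrak a^b=\mathfrak a^i\mathfrak a^j\partial_i\partial_j\mathcal V_6+2\,\mathfrak s\,\mathfrak a^i\partial_i\mathcal V_6+\mathfrak s^2\mathcal V_6,\qquad \mathfrak s=2\tau\mathfrak a^\chi+\frac{8h\zeta\,\Phi_i'\mathfrak a^i}{\zeta h'-8h\zeta'},\tag{24}
$$

where $\tau=4\chi'/A'-1=3\zeta h'/(\zeta h'-8h\zeta')$. The denominator is strictly negative on $[0,1]$.

The Hessian follows from Eq. (8), and from differentiating Eqs. (4) along the background:

$$
\begin{aligned}
\partial_\phi^2\mathcal V_6&=\mu_\Delta+2\lambda z^{2\Delta},\\
\partial_\sigma\partial_\phi\mathcal V_6&=(\mu_\Delta'\phi-2\lambda z^{2\Delta}\phi')/\sigma'=O(\epsilon),\\
\partial_\sigma^2\mathcal V_6&=\mu_{1/2}+2z\mu_{1/2}'-(\phi'/\sigma')\,\partial_\sigma\partial_\phi\mathcal V_6 .
\end{aligned}\tag{25}
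$$

By Eq. (9), as $\epsilon\to0$ we have, uniformly on $[0,1]$,

$$
\mathcal U\to{\rm diag}\left(-20\tau_0^2,\;\;-\tfrac94-\tfrac{11}{4}z^5,\;\;\Delta(\Delta-5)-\Delta^2z^5+2\lambda z^{2\Delta}\right),\qquad \tau_0=\frac{15z^5}{8-3z^5}.\tag{26}
$$

We now show that each of the three limiting forms is positive. Integrals are taken with measure $z^{-6}dz$, and $|\nabla\psi|^2=z^2(1-z^5)\psi'^2$. For any positive function $\vartheta$ that is regular at the tip,

$$
\int\left(|\nabla\psi|^2+\frac{\nabla^2\vartheta}{\vartheta}\,\psi^2\right)=\int\vartheta^2\,|\nabla(\psi/\vartheta)|^2 .\tag{27}
$$

This holds for $\psi$ vanishing near $z=0$, and the inequalities below extend by density. Choosing $\vartheta=z^{5/2}$ and using Eq. (9) gives the Hardy inequality

$$
\int|\nabla\psi|^2\ge\frac{25}{4}\int(1+z^5)\,\psi^2 .\tag{28}
$$

- For $\mathfrak a^\chi$, take $\vartheta=1+\tau_0\in[1,4]$. Direct differentiation gives $\nabla^2\vartheta=-\frac{10}{3}\tau_0^2\vartheta$. By Eqs. (27) and (28), the form equals $6\int\vartheta^2|\nabla(\mathfrak a^\chi/\vartheta)|^2\ge\frac{75}{32}\int(\mathfrak a^\chi)^2$.
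- For $\mathfrak a^\sigma$, Eq. (28) bounds the form below by $4\int(\mathfrak a^\sigma)^2$.
- For $\mathfrak a^\phi$, Eq. (28) leaves the coefficient $(\Delta^2-\frac{25}{4})(z_*^5-z^5)+2\lambda z^{2\Delta}$, with $z_*^5=\frac{2\Delta-5}{2\Delta+5}$. It is positive for $z\le z_*$. For $z\ge z_*$ we have $z^{2\Delta-5}\ge e^{-2}$, so $2\lambda z^{2\Delta}>\Delta^2z^5$, and it is again positive.

Since $\mathcal U$ is bounded, it follows that $\mathcal E_0\ge C\|\mathfrak a\|^2$. The uniform convergence of $\mathcal U$, $\zeta/z$ and $h/(1-z^5)$ gives $|\mathcal E_\epsilon-\mathcal E_0|\le o(1)\|\mathfrak a\|^2$. Hence there is an $\epsilon_0(\Delta,\lambda)>0$ such that **every singlet scalar has $M^2>0$ for $0<\epsilon<\epsilon_0$.**

### B. Vectors and precision parameters

Vector modes that vanish at the boundary have masses $M_j$. To bound them, let $\Upsilon$ be the regular solution of $L_V\Upsilon=1$ with $\Upsilon(\ell)=0$. It is largest at the tip. The positive ground state of $L_V$ obeys $\int w\varphi_1=M_1^2\int w\Upsilon\varphi_1$, and $L_A\ge L_V$. Therefore

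$$
M_j\ge M_*,\qquad \frac1{M_*^2}\equiv\Upsilon(0)=\int_0^\ell\frac{dx}{w}\int_0^xw\;\xrightarrow{\ \epsilon\to0\ }\;\int_0^1\frac{z(1-z)}{1-z^5}\,dz=\frac\pi5\cot\frac{2\pi}{5}.\tag{29}
$$

The other modes are zeros of the kernel $\mathcal K$ of Eq. (15). In the $(W^3,B)$ sector, up to a constant real matrix,

$$
\frac{\mathcal K}{Q^2}=\left[{\rm diag}(\kappa_L,\kappa_Y)-\mathcal B\right]\frac{\Pi_V}{Q^2}+\mathcal B\,\frac{\Pi_A}{Q^2},\qquad \mathcal B=\frac{s\kappa_L}{2}\begin{pmatrix}1&-1\\-1&1\end{pmatrix}.
$$

The charged kernel is the upper left entry. Both coefficient matrices are positive semi-definite, and their sum is definite.

Each non-constant term in Eq. (13) has imaginary part opposite in sign to ${\rm Im}\,Q^2$, and decreases along the real axis. All zeros of $\mathcal K$ thus occur at real $Q^2$. At a zero with $Q^2<0$, the derivative $\partial\mathcal K/\partial Q^2$ is positive on the null vector, so the state is not a ghost. The photon has kinetic coefficient $g_L^{-2}+g_Y^{-2}>0$. For $0<Q\le\Lambda$ the kernel is positive definite, by Eq. (17).

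On $-M_*^2<Q^2<0$ there are no poles, so each eigenvalue of $\mathcal K/Q^2$ vanishes at most once, and the photon eigenvalue stays positive. The only massive $SO(5)\times U(1)_{B-L}$ vectors that can lie below $M_*$ are the $W$ and the $Z$. To leading order, $m_W^2=g_L^2f^2s/4$ and $m_Z^2=(g_L^2+g_Y^2)f^2s/4$.

For the precision parameters [18], Eq. (15) gives $\hat T=0$ and $\hat S=-m_W^2\,\partial_{Q^2}\log F|_0$, at tree level and leading order in $s$. At $Q=0$ we have $L_V(1-v_A)=Uv_A$, and Eq. (13) yields

$$
-\partial_{Q^2}(\Pi_A-\Pi_V)=\int w(1-v_A^2)\le2\int w(1-v_A)=2\int w\,\Upsilon Uv_A\le\frac{2\Pi_A(0)}{M_*^2}.
$$

Positivity of $\hat S$ in such models is known [5, 19]. Here we obtain the two-sided bound

$$
0<\hat S\le 2m_W^2/M_*^2 .\tag{30}
$$

### C. Other fluctuations

The remaining bosonic equations of Ref. [10] all take the form $\partial_x(\varpi\,\partial_x\psi)=\varpi(Q^2+\tilde U)\psi$, where $\tilde U$ is $0$ or $U$. The weight $\varpi$ is $a^3b$ for tensors, $ab^3$ for the graviphoton, $a^3/b$ for the circle components of the gauge fields, and $1/(a^3b\phi^2)$ for pseudoscalars.

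Multiplying by $\bar\psi$ and integrating gives $M^2>0$ for regular, normalisable modes. There are also four Nambu-Goldstone bosons, with finite, positive norm $f^2$. The fermions have positive kinetic terms, so their masses are real.

## V. Coleman-Weinberg potential and vacuum misalignment

Bulk determinants with vanishing sources are $SO(5)$ invariant. In Landau gauge, the dependence on $\theta$ of the one-loop potential [3, 20] thus comes from Eqs. (15) and (21). It is $V=V_g+V_t$, with

$$
\begin{aligned}
V_g&=\frac{3}{16\pi^2}\int_0^\Lambda dQ\,Q^3\left[2\log(1+sG_W)+\log(1+sG_Z)\right],\\
V_t&=-\frac{3}{4\pi^2}\int_0^\infty dQ\,Q^3\log\frac{P(c)D_L(c)}{P(1)D_L(1)},
\end{aligned}\tag{31}
$$

where $G_W=F/(4K_L)$ and $G_Z=G_W+F/(4K_Y)$.

### A. Convergence

Appendix A shows that, at large $Q$,

$$
F\asymp Q^{3-2\Delta},\qquad u\asymp Q^{-\Delta},\qquad \omega\ge\pi/4,\tag{32}
$$

where $\asymp$ means that the ratio of the two sides lies between positive constants.

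The gauge integrand then scales as $QF\asymp Q^{4-2\Delta}$. For $\Delta>5/2$, raising the cutoff within the range (17) changes $V_g$ only by $O(\Lambda^{5-2\Delta})$.

The top integrand is $O(Q^{2-\Delta})$, with leading coefficient proportional to $2/Z_L-1/Z_R$. It converges for $\Delta>3$, and this threshold is sharp unless $Z_L=2Z_R$.

The estimate for $F$ also applies to the backgrounds of Ref. [10], with $\Delta$ replaced by the source exponent $\Delta_J=\min(\Delta,5-\Delta)\le5/2$. There, the term of order $g_L^2$ grows as $\Lambda^{5-2\Delta_J}$, and at least logarithmically if $\Delta_J=5/2$. The boundary kinetic term for $\mathcal X$ used in that work adds a constant to $F$, and makes the divergence quadratic. Removing the source is therefore necessary for this potential to be finite.

### B. The vacuum

Fix the background, with $\Delta>3$, together with $g$, $y$, $n$ and any $Z_0>0$. Let $\gamma\equiv\frac12(g_L^2+g_Y^2)f^2$. We prove the following statement.

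*There are $Z_1>Z_0$ and $\gamma_0>0$ such that, for $\gamma<\gamma_0$, for $Z_{L,R}\in[Z_0,Z_1]$ and for any cutoff obeying Eq. (17), $V$ is strictly convex in $c$. Its unique minimum moves continuously from $\theta=\pi$ to $\theta=0$ as $(Z_L,Z_R)$ moves from $(Z_1,Z_0)$ to $(Z_0,Z_1)$.*

Write $H\equiv\sin\omega\sinh u>0$, so that $\partial_cP=(Z_R-Z_L)QH-2c\sinh^2u$. Then

$$
\partial_cV_t=-\frac{3}{4\pi^2}\int dQ\,Q^3\left[\frac{\partial_cP}{P}+\frac{H}{D_L}\right],\tag{33}
$$

$$
\partial_c^2V_t=\frac{3}{4\pi^2}\int dQ\,Q^3\left[\frac{2\sinh^2u}{P}+\left(\frac{\partial_cP}{P}\right)^2+\frac{H^2}{D_L^2}\right].\tag{34}
$$

We first choose $Z_1$. For $Z_{L,R}\ge Z_0$, the bracket in Eq. (33) is bounded by $2H/(Z_0Q)+2\sinh^2u/(Z_0Q)^2$, which is integrable against $Q^3dQ$. We may therefore take limits under the integral. The bracket tends to $2H/D_L$ as $Z_R\to\infty$, and to $-H/D_R$ as $Z_L\to\infty$.

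For large enough $Z_1$, it follows that $\partial_cV_t(1)<0$ at $(Z_0,Z_1)$, and $\partial_cV_t(-1)>0$ at $(Z_1,Z_0)$. Both inequalities also hold for $V$, because $c\,\partial_cV_g\le0$.

Next we bound Eq. (34) from below, for $Z_{L,R}\in[Z_0,Z_1]$. Its first term contributes at least a positive constant. For $|c|\ge\frac12$ and $Q$ below a small fixed $Q_0$, Eqs. (20) and (21) give $|\partial_cP|\ge\frac12\sinh^2u_0$ and $P\le C(Q^2+s)$. The second term then contributes at least a constant times $\int_0^{Q_0}dQ\,Q^3/(Q^2+s)^2$, which grows as $\frac12\log(1/s)$. Hence, for all $|c|<1$,

$$
\partial_c^2V_t\ge C_t\left(1+\log\frac1s\right),\qquad C_t>0 .\tag{35}
$$

Finally we bound the gauge term. Equation (17) gives $0<G_{W,Z}\le\gamma F/(f^2Q^2)\le\gamma/Q^2$. Moreover,

$$
|\partial_c^2\log(1+sG)|\le2G+\frac{4G^2}{(1+sG)^2}.
$$

Let $\gamma\le1$, and define $J_g\equiv\int_0^\infty dQ\,QF/f^2$. The first term integrates to at most $2\gamma J_g$. The second contributes at most $4\gamma J_g$ from $Q\ge1$. From $Q\le1$ it contributes at most

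$$
\int_0^1\frac{4\gamma^2Q^3\,dQ}{(Q^2+\gamma s)^2}\le2\gamma^2\log\left(1+\frac1{\gamma s}\right)\le2\gamma\left(1+\log\frac1s\right).
$$

Therefore

$$
|\partial_c^2V_g|\le\gamma\,C_g\left(1+\log\frac1s\right),\qquad C_g=\frac{9(1+3J_g)}{8\pi^2}.\tag{36}
$$

With $\gamma_0=\min(1,C_t/C_g)$, the potential is strictly convex. Its minimiser on $[-1,1]$ is unique, and hence continuous in $Z_{L,R}$. It equals $-1$ at $(Z_1,Z_0)$ and $+1$ at $(Z_0,Z_1)$. This proves the statement.

Every angle $0<\theta<\pi$ is thus the global minimum for some choice of mixings. At this order, the Higgs mass is

$$
m_H^2=\frac{\partial_\theta^2V}{f^2}=\frac{s\,\partial_c^2V}{f^2}>0 .\tag{37}
$$

The two boundary parameters $v$ and $m_4^2$ of Ref. [10] are now determined by the dynamics.

### C. Weak mixing and the observed mass ratios

The condition $\gamma<\gamma_0$ might appear to require the $W$ to be much lighter than the top quark. To see that misalignment does not need this, consider the limit

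$$
\frac1{Z_L}=\delta+\xi\delta^2,\qquad \frac1{Z_R}=2\delta,\qquad g_{L,Y}\propto\delta,\qquad \delta\to0,\quad\Lambda\to\infty .\tag{38}
$$

The zero of $P$ gives $m_t^2=2\delta^2s\sinh^2u_0$ at leading order. The ratios $m_t:m_W:m_Z$ are independent of $\theta$ and $\xi$, and are set by $g_{L,Y}/\delta$.

The terms of order $\delta$ cancel in the bracket of Eq. (33), which becomes

$$
\frac{2\delta^2}{Q^2}\left[H(\xi Q+\sin\omega\cosh u)-c\,(2+\sin^2\omega)\sinh^2u\right]+O(\delta^3).
$$

Both $1-Z_LZ_RQ^2/P$ and $1-Z_LQ/D_L$ lie between $0$ and $C\delta/Q$. The exact bracket is therefore bounded by $C\delta^2(Q^{-1}+Q^{-2})\sinh u$, and dominated convergence applies. Uniformly in $c$, we find $\partial_cV=-\alpha+\beta c+o(\delta^2)$, with

$$
\alpha=\frac{3\delta^2}{2\pi^2}\int dQ\,QH\,(\xi Q+\sin\omega\cosh u),\qquad \beta=\frac{3}{8\pi^2s}\left[4m_t^2J_t-(2m_W^2+m_Z^2)J_g\right],\tag{39}
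$$

$$
J_t\equiv\int_0^\infty dQ\,Q\left(1+\frac12\sin^2\omega\right)\frac{\sinh^2u}{\sinh^2u_0}.\tag{40}
$$

This is the trigonometric form familiar from Ref. [3]. If $\beta>0$, the minimum tends to $\cos\theta=\alpha/\beta$, which takes any value in $(-1,1)$ as $\xi$ varies.

Appendix B shows that, as $\epsilon\to0$ at fixed $g$ and $y$,

$$
\liminf J_t\ge\frac{5n}{8},\qquad \lim J_g\le\frac{21}{8}\,\frac{2\Delta-3}{2\Delta-5}.\tag{41}
$$

For small $\epsilon$, a sufficient condition for $\beta>0$ is thus

$$
20\,n\,m_t^2>21\,\frac{2\Delta-3}{2\Delta-5}\,(2m_W^2+m_Z^2).\tag{42}
$$

For $\Delta=6$ and $n=3/2$ it reads $10m_t^2>9(2m_W^2+m_Z^2)$. With the measured $W$ and $Z$ masses, this holds for $m_t\ge139$ GeV. A linearly stable smooth background, a finite potential, an arbitrarily small angle and the observed mass ratios can therefore be realised together.

## VI. Outlook

We have shown that holographic vacuum misalignment on a smooth geometry needs neither an upper bound on $\Delta$ nor a boundary potential chosen by hand. Both are avoided by removing the source of the symmetry-breaking operator, at the cost of one singlet scalar.

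The construction has limitations. The bulk potential is reconstructed from the solution, and has no known origin in supergravity. Our stability proof is linear, concerns the circle-reduced theory, and does not evaluate $\epsilon_0$. We have not compared the free energy with that of other geometries.

We have also not fitted the model to data. Small $\theta$ requires the usual tuning between $Z_L$ and $Z_R$. Whether the measured Higgs mass and couplings can be reached while the bulk remains perturbative requires a numerical evaluation of Eqs. (12), (19) and (31). Such a study should include the light fermions, loop corrections to $\hat T$, and the $Zb\bar b$ coupling, which constrains spinorial embeddings [3].

The argument of Sect. V uses only positivity of the condensate, regularity of the tip, and the estimates (32). We expect it to extend to top-down backgrounds such as those of Ref. [8], if a stable branch without a source can be found.

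## Appendix A: Large-momentum estimates

For either vector channel, $j=\partial_x\log v$ obeys

$$
\partial_xj=Q^2+U-j^2-j\,\partial_x\log w,\qquad j(0)=0 .
$$

Since $w$ is increasing, $0\le j\le\sqrt{Q^2+\max U}$. At large $Q$, the function $v$ is therefore bounded below by a positive constant on $t\le1/Q$.

By Eq. (10), there is a constant $\nu$ such that $\partial_x\log w\le\nu/t$ for $t\le\ell/2$. On $\nu/Q\le t\le\ell/2$ we then have $\partial_xj\ge Q^2/4$ whenever $j\le Q/2$. Thus $j\ge Q/2$ on $\nu/Q\le t\le\ell/2-2/Q$, and $v\le Ce^{-Qt/4}$ everywhere.

The weight $wa^2\phi^2$ is at most $Ct^{2\Delta-4}$, and is comparable to this near the boundary. Inserting the two bounds on $v$ in Eq. (14) gives $F\asymp Q^{3-2\Delta}$.

The same argument applies to the backgrounds of Ref. [10]. Their weight $w$ is also increasing, because $\nabla^2\log a=\nabla^2\log b=-\mathcal V_6>0$.

For the fermions, take $Q\ge8/\ell$, and large enough that $k\le Q/2$ on $t\le\ell/2$. On that interval, Eq. (19) gives $\partial_x\omega\ge Q/\sqrt2$ whenever $\omega\le\pi/4$. Hence $\omega\ge\pi/4$ for $t\le\ell/4$.

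Since $u$ is bounded, we have $2m-CQu\le\partial_xu\le2m-Qu$ for $t\le\ell/4$, and $\partial_xu\le2m$ elsewhere. Integrating,

$$
\int_0^{\ell/4}dt\,2m\,e^{-CQt}\le u(\ell)\le\int_0^\ell dt\,2m\,e^{-Qt/4}.
$$

With $m\asymp t^{\Delta-1}$, this gives $u\asymp Q^{-\Delta}$.

## Appendix B: Bounds on $J_t$ and $J_g$

Let $u_0(x)$ be the solution of Eq. (19) at $Q=0$, and define

$$
\Xi(x)=\log\frac{\tanh(u/2)}{\tanh(u_0/2)}+Q^2\int_0^x\frac{dx}{k},\qquad \Xi(0)=0 .
$$

Since $k\cos\omega+Q\sin\omega\le k+Q^2/(2k)$, we have

$$
\partial_x\Xi\ge2m\left(\frac1{\sinh u}-\frac1{\sinh u_0}\right).
$$

Wherever $\Xi<0$ one has $u<u_0$, and so $\partial_x\Xi>0$. Hence $\Xi\ge0$ throughout.

At the boundary, $\int_0^\ell dx/k=R/n$. Using $\sinh u\ge2\tanh(u/2)$, we obtain

$$
\frac{\sinh u}{\sinh u_0}\ge\frac{e^{-RQ^2/n}}{\cosh^2(u_0/2)},\qquad J_t\ge\frac{n}{4R\cosh^4(u_0/2)} .
$$

As $\epsilon\to0$ we have $u_0\to0$ and $R\to2/5$, which gives the first bound in Eq. (41).

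In the same limit $U\to0$, and the constants in the vector estimates of Appendix A are uniform. By dominated convergence,

$$
J_g\to(2\Delta-3)\int_0^1dz\,z^{2\Delta-4}\int_0^\infty dQ\,Q\,v_V^2,\qquad -L_V=(1-z^5)\,\partial_z^2-\frac{2+3z^5}{z}\,\partial_z .
$$

The function $\bar v=(1+qz)e^{-qz}$ satisfies

$$
-L_V\bar v=q^2e^{-qz}\left[1+qz+z^5(4-qz)\right]\le q^2\left(1+\frac{4}{1+q}\right)\bar v .
$$

Define $q>0$ by $Q^2=q^2\left(1+\frac4{1+q}\right)$. The maximum principle then gives $v_V\le\bar v$.

The measure is $Q\,dQ=q\left[1+\frac{2(2+q)}{(1+q)^2}\right]dq$. The bracket is decreasing, so we may bound it by its value at $p=qz\le q$. This yields

$$
\int_0^\infty dQ\,Q\,v_V^2\le\frac1{z^2}\int_0^\infty dp\,p\left[(1+p)^2+2(2+p)\right]e^{-2p}=\frac{21}{8z^2}.
$$

Integrating over $z$ gives the second bound in Eq. (41).
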